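\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\av}[1]{\left[#1\right]_{\rm av}}

\begin{document}

\title{Integral criterion for smearing in dissipative random transverse-field Ising models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which dissipative baths destroy the quantum Griffiths paramagnet of the random transverse-field Ising model, using a rigorous multiscale analysis that works in every dimension. The outcome depends on whether $\int_0 d\omega\,\mathcal{E}(\omega)/[\omega^2\ln(1/\omega)]$ converges, where $\mathcal{E}$ is the spectral density. If it converges, the paramagnet survives a nonzero concentration of weak fields. If it diverges, and $\mathcal{E}$ is mildly regular, the ground state is ferromagnetic as soon as some interactions exceed some transverse fields. The borderline therefore lies below the Ohmic bath, near $\mathcal{E}\sim\omega/\ln\ln(1/\omega)$. Between these two baths, order replaces the Griffiths paramagnet although no finite cluster freezes. We also obtain upper and lower bounds on the magnetization in the resulting tail of the ordered phase.
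\end{abstract}

\maketitle

\section{Introduction}

The long-distance physics of a magnet is usually insensitive to most details of its Hamiltonian. A central task of the theory of phase transitions is to single out the details that do matter. For weak quenched disorder, the Harris criterion \cite{harris} does this by comparing typical disorder fluctuations with the distance from criticality.

Atypical fluctuations require a separate analysis. A random magnet contains arbitrarily large regions that are locally ordered while the bulk is not, and these give rise to Griffiths singularities \cite{griffiths}. Their influence is strongest at zero temperature. In the random transverse-field Ising chain, they produce a gapless quantum Griffiths paramagnet that ends at an infinite-randomness critical point \cite{fisher}.

Dissipation slows the rare regions down further. A large Ising cluster in an Ohmic bath stops tunneling \cite{leggett,millis}, and Vojta argued that this smears the transition \cite{vojta03}. Schehr and Rieger supported this picture with a numerical strong-disorder renormalization group \cite{schehr}. Hoyos and Vojta solved such a renormalization group analytically in one dimension \cite{hv08,hv12}. They found that Ohmic damping replaces the Griffiths paramagnet by an inhomogeneous ferromagnet, while super-Ohmic damping leaves it intact. They also gave qualitative arguments for sub-Ohmic baths and for higher dimensions. The theory has since been tested by Monte Carlo simulations \cite{alali} and extended to the Ashkin-Teller model \cite{at}. Throughout this literature, and in the general classification of rare-region effects \cite{class}, the Griffiths phase is lost because finite regions freeze individually.

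Rigorous results exist for the separate ingredients. They cover the undamped random model \cite{ckp,akn}, a single damped spin \cite{spohn}, and the Ising chain with inverse-square interactions \cite{fs82,dgt}. They do not tell us how much damping a Griffiths paramagnet can tolerate.

In this paper, we answer that question. For spectral densities $\mathcal{E}(\omega)$ with regular low-frequency behavior, we prove in every dimension that the paramagnet withstands a small concentration of strongly coupled regions if and only if
\begin{equation}
\int_0 \frac{\mathcal{E}(\omega)}{\omega^2\ln(1/\omega)}\,d\omega<\infty .
\label{eq:crit}
\end{equation}
For power-law baths, this confirms the phases predicted in Ref.~\cite{hv12} without assuming strong disorder. It also shows that freezing is not what decides the outcome. There are baths in which every finite cluster tunnels and yet the system orders at all concentrations, because slow clusters merge in an unending cascade. Our description of this cascade is related to the cumulative merging percolation of M\'enard and Singh \cite{ms}. We also adapt the multiscale isolation of defects from localization theory \cite{fs83,ckp} and the overlapping blocks of Duminil-Copin, Garban, and Tassion \cite{dgt}.

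Section~\ref{sec:H} introduces the model and states the criterion precisely. We establish recursion relations in Sec.~\ref{sec:rec} and solve them in Sec.~\ref{sec:sol}. The phase diagram and the magnetization are the subject of Sec.~\ref{sec:obs}. Limitations and implications follow in Sec.~\ref{sec:disc}, and Sec.~\ref{sec:concl} concludes. Two appendices contain the longer proofs.

\section{The Hamiltonian}
\label{sec:H}

\subsection{Model and criterion}

We place spins on $\Z^d$, $d\ge1$, and give each its own oscillator bath,
\begin{align}
H={}&-\sum_{\langle ij\rangle}J_{ij}\sigma_i^z\sigma_j^z-\sum_i h_i\sigma_i^x\nonumber\\
&+\sum_{i,k}\left[\omega_k a^\dagger_{k,i}a_{k,i}+\lambda_k\sigma_i^z\,(a^\dagger_{k,i}+a_{k,i})\right].
\end{align}
The spectral density defines a frequency-dependent dissipation strength $\alpha(\omega)$ through
\begin{equation}
\mathcal{E}(\omega)=\pi\sum_k\lambda_k^2\,\delta(\omega-\omega_k)=\frac{\pi}{2}\,\alpha(\omega)\,\omega .
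\end{equation}
We assume an ultraviolet cutoff and $\hat K=\int_0^\infty\alpha(\omega)\,d\omega<\infty$. The baths of Ref.~\cite{hv12} have $\alpha\propto\omega^{s-1}$ with $s>0$.

All $J_{ij}$ and $h_i$ are independent. The $J_{ij}$ have a common distribution in $[J_-,J_+]$, and the $h_i$ have one in $[h_-,h_+]$, with all four bounds positive and finite. We fix the energy unit by $16dJ_+=1$. A site is a \emph{defect} if
\begin{equation}
h_i<h_*=2+4\hat K ,
\end{equation}
and $p$ denotes the concentration of defects. The distributions \emph{overlap} if $\Pr(J_{ij}>h_i)>0$.

Ground-state correlations $\langle\cdots\rangle$ are obtained by applying $e^{-\beta H}$ to the state with all $\sigma_i^x=1$ and empty baths, and sending $\beta$ and the volume to infinity. These limits exist by the Griffiths inequalities. The order parameter is defined by
\begin{equation}
m^2=\liminf_{k\to\infty}\av{\Big\langle\Big(\frac{1}{|B_k|}\sum_{i\in B_k}\sigma_i^z\Big)^2\Big\rangle},
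\end{equation}
where $B_k$ is a cube of side $2^k$ and $\av{\cdots}$ is the disorder average. Lattice distances are taken in the $\ell^1$ norm. The letters $c$ and $C$ denote positive constants that may change from line to line but never depend on a scale index.

The natural variable is $y=\ln\ln(1/\omega)$. We write $a(y)=\alpha(\omega)$ and
\begin{equation}
I(y)=\int_0^y a(y')\,dy',\qquad I=I(\infty).
\end{equation}
Condition (\ref{eq:crit}) then reads $I<\infty$. A bath is \emph{regular} if, for large $y$, the function $a$ either vanishes or is positive and monotone with $a(y+1)/a(y)$ tending to a limit in $[0,\infty]$. This includes all products of powers of $\omega$, $\ln(1/\omega)$, and higher iterated logarithms.

\begin{theorem}\label{th:para}
There is a constant $C=C(d,\hat K,h_-)$ with the following property. For any bath with $I<\infty$ and any $p\le e^{-C(1+I)}$, we have $m=0$. Moreover, almost surely there are finite numbers $C_i$ such that
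\[
\langle\sigma_i^z\sigma_j^z\rangle+\int d\tau\,\langle\sigma_i^z(0)\sigma_j^z(\tau)\rangle\le C_i\,2^{-|i-j|}.
\]
\end{theorem}

\begin{theorem}\label{th:ferro}
If the bath is regular, $I=\infty$, and the distributions overlap, then $m>0$.
\end{theorem}

\subsection{Cluster representation}

Integrating out the oscillators gives an Ising model on the lines $\{i\}\times\R$, with the ferromagnetic interaction
\begin{equation}
K(\tau)=\frac12\int_0^\infty\alpha(\omega)\,\omega\,e^{-\omega|\tau|}\,d\omega
\end{equation}
along each line \cite{spohn}. Note that $\int K\,d\tau=\hat K$. We will also need
\begin{equation}
W(\ell)=\int\min(|\tau|,\ell)K(\tau)\,d\tau=\int\alpha(\omega)\frac{1-e^{-\omega\ell}}{\omega}\,d\omega .
\label{eq:W}
\end{equation}
This is essentially the exponent by which adiabatic renormalization down to frequency $1/\ell$ reduces a transverse field.

We use the random-cluster form of this model \cite{akn,spohn}. Let $P$ be the law of three independent Poisson processes:
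\begin{itemize}
\item \emph{cuts} on line $i$, at rate $h_i$;
\item equal-time \emph{bridges} between neighboring lines, at rate $2J_{ij}$;
\item \emph{bath edges} joining two times on one line, at rate $2K(\tau-\tau')$.
\end{itemize}
A \emph{segment} is a maximal interval of a line without cuts. Clusters consist of segments joined by bridges and bath edges. In a finite region, the free random-cluster measure is $P$ weighted by a factor of 2 per cluster. An event is increasing if it is preserved by adding bridges or edges and by removing cuts.

The following standard facts hold for the time-sliced model \cite{grimmett} and carry over to continuous time \cite{akn,bg91}.

(i) Spin correlations equal connection probabilities. Probabilities of increasing events grow with $J$, $K$, and the region, and they decrease with $h$. They are at most their values under $P$.

(ii) Given the configuration outside a region, an increasing event inside it is at least as likely as under the free measure of that region.

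(iii) Given everything else, any class of bridges or bath edges dominates a Poisson process of half the above rate. The cuts are dominated by a Poisson process of twice the above rate.

(iv) Under $P$, the probability that several connections occur disjointly is at most the product of their probabilities. This is the van den Berg--Kesten (BK) inequality.

\section{Recursion relations}
\label{sec:rec}

\subsection{Heuristic flow}

We begin with an estimate that explains the criterion. It is not used in the proofs.

At the logarithmic energy scale $\Gamma=\ln(1/\Omega)=e^y$, a cluster can still be static if its moment is at least $N\approx1/a(y)$. Interactions through the paramagnetic bulk decay exponentially, so static clusters lock together over distances of order $\Gamma$. Write the probability of finding such a cluster in a volume $\Gamma^d$ as $e^{-\kappa N}$, with $\kappa\sim\ln(1/p)$ initially.

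As $y$ grows, the larger volume lowers $\kappa N$ at the rate $d$. The required moment grows as well, but it can be supplied by joining two clusters. This doubles $N$ and squares the probability, so it leaves $\kappa$ unchanged. Thus
\begin{equation}
\partial_y\kappa\approx-d\,a(y).
\label{eq:flow}
\end{equation}
The system orders when $\kappa$ reaches zero, and this happens for every $p>0$ precisely when $I=\infty$. We now replace the steps of this argument by inequalities.

\subsection{Decimating a group of defects}

For a set of sites $V$, define
\begin{equation}
\chi^V_{ij}=\int d\tau\,P\big[(i,0)\leftrightarrow(j,\tau)\text{ in }V\times\R\big].
\end{equation}
This matrix is symmetric, and for $V=\Z^d$ it bounds the time-integrated spin correlation. The segment through a given point of line $i$ has mean length $2/h_i$. Summing over the number of bath edges on a path gives, for a site that is not a defect,
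\begin{equation}
\chi^{\{i\}}_{ii}\le\frac{2}{h_i}\sum_{r\ge0}\Big(\frac{4\hat K}{h_i}\Big)^r\le1 .
\label{eq:single}
\end{equation}
The event that a path from $(i,0)$ reaches another line $j$ does not depend on the cuts on that line. Hence
\begin{equation}
P\big[(i,0)\leftrightarrow\text{line }j\text{ in }V\times\R\big]\le h_+\chi^V_{ij}/2 .
\label{eq:hit}
\end{equation}

Let $g_{ij}$ be the sum of $(4d)^{-L}$ over all nearest-neighbor walks from $i$ to $j$, where $L$ is the number of steps. Then $g_{ij}=g_{ji}$, $\sum_jg_{ij}=2$, and
\begin{equation}
\sum_{j:\,|i-j|\ge R}g_{ij}\le2^{1-R}.
\label{eq:g}
\end{equation}

The next lemma, proved in Appendix~\ref{app:A}, bounds the tunneling time of $n$ arbitrary spins in a paramagnetic background. It is essential that the bound depends on their number but not on their separations.

\begin{lemma}\label{lem:drop}
Let $D$ be a set of $n\ge1$ sites. Let $V$ be disjoint from $D$, with $\chi^V_{uz}\le g_{uz}$ for all $z\in V$ and all $u\in V$ adjacent to $D$. Put $A=1+h_*/h_-$ and $\Phi=n[A+3W(\ell)]$. If $8e^{3\Phi}\le h_-\ell$, then $\chi^{V\cup D}_{xx'}\le\ell$ for all $x,x'\in D$.
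\end{lemma}

\subsection{Seeds and aggregates}

In the rest of this section, we assume the hypotheses of Theorem~\ref{th:ferro}. If $a$ is nondecreasing at large $y$, we lower it to a positive constant there. By (i), this can only reduce $m$. If $a$ is nonincreasing, $I=\infty$ forces $a(y+1)/a(y)\to1$. We may therefore assume that $a$ is eventually nonincreasing with this ratio limit. For large $t$, the frequencies between $1/t$ and $2/t$ then give
\begin{equation}
K(t)\ge\frac{\alpha(1/t)}{7t^2}.
\label{eq:Klow}
\end{equation}

Because of the overlap, there are $h_s<J_s$ and $0<\eta<J_-$ such that $h_i\le h_s$ and $J_{ij}\ge J_s+\eta$ both have positive probability. We split every interaction as
\begin{equation}
J_{ij}=(J_{ij}-\eta)+\sum_{k\ge1}\eta\,2^{-k}.
\end{equation}
Accordingly, the bridges come in \emph{colors} $0,1,2,\dots$, one for each term. This keeps a fresh supply of bridges for each scale.

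A \emph{seed} is a straight row of sites whose fields are at most $h_s$ and whose bonds are at least $J_s+\eta$. We divide it into \emph{columns} of $T$ consecutive sites. A \emph{cell} is a column times a \emph{time step} $[uT,(u+1)T]$, $u\in\Z$. The integer $T$ and a length $\mu>0$ are fixed in Appendix~\ref{app:B}.

Consider the planar configuration of cuts and color-0 bridges inside a cell. At most one of its clusters crosses the cell in both space and time. If this cluster exists and occupies a length of at least $\mu$ on the first line of the column, we call it the \emph{anchor} of the cell. A larger cluster \emph{holds} the cell if it contains the anchor.

Time scales are defined by
\begin{equation}
\ell_0=16,\qquad M_j=\lfloor\ell_j^{1/2}\rfloor,\qquad\ell_{j+1}=M_j\ell_j ,
\end{equation}
so that $(2/3)^j\ln\ell_j$ has a positive limit. We also set
\begin{equation}
\alpha_j=\alpha\Big(\frac{1}{T\ell_j}\Big),\qquad\delta_j=\frac1{10}-\sum_{i\ge j}M_i^{-1/2}.
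\end{equation}
Since $\ln\ln(T\ell_j)=j\ln\frac32+O(1)$, the sequence $\alpha_j$ is eventually nonincreasing, and $\alpha_{j+1}/\alpha_j\to1$.

An \emph{aggregate} is a set of $n$ disjoint columns inside a cube $B$ of side $2^k$. We call $n$ its \emph{mass}. A \emph{$j$-block} is $B$ times $2\ell_j$ consecutive time steps. The block is \emph{good} if one cluster holds at least a fraction $1-\delta_j$ of the aggregate's cells in it. Here clusters are formed inside the block, using bridges of colors up to $k$ only. We call this cluster the \emph{giant}. Goodness is an increasing event. Let $\epsilon_j$ be the probability that the block is not good under its free measure. The aggregate is \emph{$j$-coherent} if $\epsilon_j\le\ell_j^{-3}$.

The starting point of the recursion is proved in Appendix~\ref{app:B}.

\begin{lemma}\label{lem:seed}
There are $T$ and $\mu$ such that, for all large $j$, a seed of $2\ell_j$ columns is $j$-coherent.
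\end{lemma}

\subsection{Increasing the time scale}

\begin{lemma}\label{lem:time}
There is a constant $C_1$ such that, for large $j$, an aggregate with $\epsilon_j\le(2^d+1)\ell_j^{-3}$ and mass $n\ge C_1/\alpha_{j+1}$ is $(j+1)$-coherent.
\end{lemma}

\begin{proof}
We follow the block construction of Ref.~\cite{dgt}. Write $\ell=\ell_j$ and $M=M_j$, and measure time in steps. The large block $[0,2M\ell]$ is covered by the $j$-blocks
\[
Q_e=[(e-1)\ell,(e+1)\ell],\qquad1\le e<2M .
\]
Two consecutive blocks share $n\ell$ cells. If both are good, each giant misses at most $n\ell/5$ of them, so the giants are connected.

By (ii), two nonoverlapping blocks are bad with probability at most $(2M)^2\epsilon_j^2\le C\ell^{-5}$. If no block is bad, we are done. In the remaining case, all bad blocks are among $Q_e$ and $Q_{e+1}$ for some $e$. The giants to their left then form one cluster, and so do the giants to their right.

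Select the blocks $Q_{e+1-2r}$ on the left and $Q_{e+2r'}$ on the right, with $r,r'\ge1$. They do not overlap, and they cover all but at most $3\ell$ time steps. If one side has fewer than $\sqrt M/2$ selected blocks, we discard that side. The total fraction of time lost is at most $(3+\sqrt M)/2M\le M^{-1/2}$. Hence the large block is good if one side is discarded or if the two sides are connected.

Suppose that neither side is discarded, and take $2\le r,r'\le\sqrt M/2$. Points of the two corresponding blocks are more than $2\ell$ and at most $3(r+r')\ell\le\ell_{j+1}$ steps apart. Bath edges between them therefore belong to no $j$-block. There are $n(2\ell)^2$ pairs of cells in a common column with one cell in each block. In at least a fraction $1-2\delta_j$ of these pairs, both cells are held by their giants.

We condition on all $j$-blocks and use (iii) and (\ref{eq:Klow}). The bath edges joining the two sides dominate a Poisson process of total intensity at least
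\[
\sum_{r,r'}2n\ell^2\mu^2K\big(3(r+r')\ell T\big)\ge c\,n\,\alpha_{j+1}\ln M .
\]
Thus $\epsilon_{j+1}\le C\ell^{-5}+M^{-cC_1}$. Since $\ell_{j+1}\le\ell^{3/2}$ and $\ell_{j+1}\le2M^3$, this is at most $\ell_{j+1}^{-3}$ if $cC_1\ge10$ and $j$ is large.
\end{proof}

\subsection{Merging aggregates}

\begin{lemma}\label{lem:merge}
Let $k$ be large and $j=2k-2$. Divide a cube $B$ of side $2^k$ into $2^d$ subcubes. If some of them contain $j$-coherent aggregates, then the union of these aggregates satisfies $\epsilon_j\le(2^d+1)\ell_j^{-3}$.
\end{lemma}

\begin{proof}
Write $\ell=\ell_j$. The blocks of all the smaller aggregates are good except with probability $2^d\ell^{-3}$. By (iii), the whole block contains at most $8h_+|B|T\ell$ cuts except with probability $e^{-c\ell}$. Neither event involves the bridges of color $k$. We assume both and condition on everything except these bridges.

Fix two giants. At most $\ell/2$ time steps contain more than $16h_+|B|T$ cuts, and each giant holds no cell in at most $\ell/5$ steps. So there are at least $\ell$ steps with few cuts in which both giants hold a cell. Each such step contains a time interval of length $c2^{-dk}$ with no cut anywhere in $B$. Since anchors cross their cells in time, each giant occupies some line throughout this interval.

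These two lines are joined by a path of at most $d2^k$ bonds in $B$. The giants are connected if every bond of the path has a color-$k$ bridge during the interval. By (iii), we obtain $\ell$ independent trials, each with success probability at least
\[
\big(c\,2^{-(d+1)k}\big)^{d2^k}\ge e^{-Ck2^k}.
\]
As $\ln\ell\ge c(9/4)^k$, all trials fail with probability at most $e^{-\sqrt\ell}$ for large $k$. If one giant is connected to all the others, the union is good. Adding the error probabilities gives the claim.
\end{proof}

\section{Solution of the recursions}
\label{sec:sol}

\subsection{Convergent integral}

\subsubsection{Hierarchy of droplets}

Let $\Gamma_0=\max\{1,2\ln(8/h_-)\}$ and $R_0=\lceil3\Gamma_0^2\rceil$. We define energy scales, lengths, and critical moments by
\begin{equation}
\Gamma_k=2^k\Gamma_0,\quad R_k=8^kR_0,\quad N_k=\frac{\Gamma_k/6}{A+3W(e^{\Gamma_k})}.
\end{equation}
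Then $n<N_k$ implies $8e^{3\Phi}\le h_-\ell$ for $\ell=e^{\Gamma_k}$. Because $N_k\le\Gamma_k$, we also have
\begin{equation}
\sum_kN_k\Gamma_k/R_k\le\ln2 .
\label{eq:sparse}
\end{equation}

An $R$-component of a set is a maximal subset that is connected by jumps of length at most $R$. Let $\cB_0$ be the set of defects. The $R_k$-components of $\cB_k$ with fewer than $N_k$ sites are the \emph{droplets of level $k$}. Removing them from $\cB_k$ gives $\cB_{k+1}$. We write $V_k=\Z^d\setminus\cB_k$.

The rarity of high levels is controlled by the sum
\begin{equation}
S_k=\sum_{j\le k}1/N_j .
\end{equation}
To evaluate it, insert (\ref{eq:W}) and put $\omega=e^{-\gamma}$. The measure $\alpha(\omega)d\omega/\omega$ appears with the weight
\[
\sum_{j\le k}\big[1-\exp(-e^{\Gamma_j-\gamma})\big]/\Gamma_j\le2 .
\]
For $\gamma\ge1$, the terms with $\Gamma_j\ge\gamma/2$ sum to at most $4/\gamma$, and the others to at most $2e^{-\gamma/2}\le2/\gamma$. Consequently,
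\begin{equation}
S_k\le C(1+I),
\label{eq:S}
\end{equation}
with $C$ depending only on $\hat K$ and $h_-$. For $\gamma>2\Gamma_k$, only the second kind of term occurs. If $\alpha$ is bounded near $\omega=0$, this gives the sharper estimate
\begin{equation}
S_k\le C\,[1+I(\ln2\Gamma_k)],
\label{eq:Sk}
\end{equation}
where $C$ may now depend on the bath.

\begin{lemma}\label{lem:rare}
There is $C_2=C_2(d,R_0)$ such that $p\le e^{-C_2(1+S_k)}$ implies
\[
\Pr\big[\mathrm{dist}(0,\cB_{k+1})\le R_{k+1}\big]\le C\,2^{-k}.
\]
\end{lemma}

\begin{proof}
Call a finite set containing the origin a \emph{witness} if it is a single $R_k$-component and, for every $j<k$, each of its $R_j$-components has at least $N_j$ sites.

We first count witnesses of size $n$. Build a spanning tree by adding edges of length at most $R_0$ for as long as possible, then edges of length at most $R_1$, and so on. Label each edge by the stage at which it was added. At most $n/N_j$ edges have a label greater than $j$, so the labels sum to at most $nS_k$. There are at most $4^n$ rooted plane trees and at most $2^{n(1+S_k)}$ such labelings. An edge with label $j$ can be placed in at most $(3R_0)^d8^{dj}$ ways. Hence there are at most $e^{Cn(1+S_k)}$ witnesses of size $n$.

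For large $C_2$, the probability that some witness of size $n$ consists of defects is therefore at most $\zeta^n$, where $\zeta=\frac12(2\cdot8^d)^{-S_k}$.

Next, the $R_k$-components of $\cB_k$ are almost surely finite. For $k=0$, an infinite component would contain arbitrarily large witnesses. For $k>0$, it would be made of components of the previous level, which are finite by induction. Finite connected unions of these would again be arbitrarily large witnesses.

If $0\in\cB_{k+1}$, its $R_k$-component in $\cB_k$ is thus a witness. Its size is at least $\max_{j\le k}N_j\ge(k+1)/S_k$. Summing $\zeta^n$ over these sizes gives
\[
\Pr(0\in\cB_{k+1})\le2\,(2\cdot8^d)^{-(k+1)}.
\]
A union bound over at most $(3R_{k+1})^d$ sites finishes the proof.
\end{proof}

\subsubsection{Walk expansion}

For a site $x$ in a droplet $D$ of level $k$, put $U(x)=V_k\cup D$. For a site that is not a defect, put $U(x)=\{x\}$. These sets are nested: $z\in U(x)$ implies $U(z)\subset U(x)$. We abbreviate $\chi_x=\chi^{U(x)}_{xx}$.

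Let $V$ be a set in which every defect belongs to some droplet, and take a self-avoiding open path in $V\times\R$. When the path arrives on a line $x$, follow it to its last point on that line before it leaves $U(x)\times\R$ or ends. At that point it either ends or takes a bridge to a neighboring line, where we repeat the procedure. This divides the path into disjoint pieces and produces a lattice walk $x_0,\dots,x_L$. Bridges have rate at most $1/(8d)$, so the BK inequality gives
\begin{equation}
\chi^V_{ij}\le{\sum_{\text{walks }i\to j}}^{\!\!\!\prime}\;(8d)^{-L}\prod_{r=0}^L\chi_{x_r}.
\label{eq:walk}
\end{equation}
The prime restricts the sum to walks in $V$ that leave $U(x)$ between any two visits to the same site $x$. Indeed, the original path leaves $U(x)$ between such visits. By nestedness, it cannot do so within a piece attached to a site of $U(x)$.

Let $n_k$ be the number of visits of such a walk to level-$k$ droplets. Group its successive visits to $\cB_k$ into maximal runs that lie in one $R_k$-component. During a run in a droplet $D$, the walk stays in $V_k\cup D$ and so repeats no site of $D$. Different runs are more than $R_k$ steps apart. Therefore
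\begin{equation}
n_k\le N_k\,(1+L/R_k).
\label{eq:visits}
\end{equation}
The term 1 can be omitted if the walk starts at distance at least $R_k$ from all level-$k$ droplets.

We now show by induction on $k$ that
\begin{equation}
\chi_x\le e^{\Gamma_k}\quad\text{for $x$ in a droplet of level }k .
\label{eq:chix}
\end{equation}
Let $D$ be this droplet, and let $u\in V_k$ be adjacent to it. For each $j<k$, the level-$j$ droplets are farther than $R_j$ from $D$, and hence at least $R_j$ from $u$. Consider a walk in $V_k$ starting at $u$. By (\ref{eq:single}), (\ref{eq:sparse}), and the induction hypothesis, it satisfies
\[
\prod_r\chi_{x_r}\le\exp\Big(\sum_{j<k}\Gamma_jN_jL/R_j\Big)\le2^L .
\]
Thus $\chi^{V_k}_{uz}\le g_{uz}$, and Lemma~\ref{lem:drop} yields (\ref{eq:chix}). The same argument covers $k=0$, where $V_0$ contains no defects.

\subsubsection{Decay of correlations}

Suppose that $p\le e^{-C_2(1+S_k)}$, and let $V$ be the ball of radius $R_{k+1}$ around $i$. Except with probability $C2^{-k}$, it lies in $V_{k+1}$. In that case, (\ref{eq:sparse}) and (\ref{eq:walk})--(\ref{eq:chix}) give $\chi^V_{iz}\le2^{R_k}g_{iz}$. By (\ref{eq:hit}) and (\ref{eq:g}), the point $(i,0)$ is then connected to the boundary of the ball with probability at most $h_+2^{-7R_k}$. Hence
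\begin{equation}
\av{\langle\sigma_i^z\sigma_j^z\rangle}\le C\,2^{-k}\quad\text{for }|i-j|>R_{k+1}.
\label{eq:avg}
\end{equation}

Under the hypothesis of Theorem~\ref{th:para}, Eq.~(\ref{eq:S}) makes this valid for every $k$, so $m=0$. Moreover, Lemma~\ref{lem:rare} and the Borel--Cantelli lemma show that, almost surely, each site $i$ has $\mathrm{dist}(i,\cB_k)>R_k$ for all but finitely many $k$. Every defect therefore belongs to a droplet. For walks starting at $i$, the term 1 in (\ref{eq:visits}) is needed for only finitely many $k$. This gives $\chi_{ij}^{\Z^d}\le C_i\,g_{ij}$. Together with (\ref{eq:hit}) and (\ref{eq:g}), it proves Theorem~\ref{th:para}.

\subsection{Divergent integral}

\subsubsection{Cascade of mergers}

Choose a large $j_0$ and put $n_0=2\ell_{j_0}$. Let $k_1$ be the smallest integer with $2^{k_1}\ge n_0T$. Since $\alpha_{j+1}/\alpha_j\to1$, we have $2^k\alpha_{2k}\to\infty$. We can therefore take $j_0$ so large that $2k_1\ge j_0$, that Lemmas~\ref{lem:seed}--\ref{lem:merge} apply at all the scales used below, and that
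\begin{equation}
n_0\alpha_{2k_1}\ge C_1,\qquad\alpha_{2k+4}\ge\tfrac12\alpha_{2k}\quad(k\ge k_1).
\label{eq:start}
\end{equation}

For $k\ge k_1$, let $Z_k$ be the smallest of the numbers $n_0,2n_0,4n_0,\dots$ with $Z_k\alpha_{2k}\ge C_1$. By (\ref{eq:start}), $Z_{k_1}=n_0$. In each step $Z_k$ either stays fixed or doubles, and it never doubles twice in a row. Also, $1/Z_k\ge c\,\alpha_{2k}$, so monotonicity gives
\begin{equation}
\sum_{k_1\le k<k'}1/Z_k\ge c\,I(ck')-C .
\label{eq:Zsum}
\end{equation}

We assign a mass $X_k$ to each dyadic cube of side $2^k$. At level $k_1$, we set $X_{k_1}=n_0$ if the cube contains a seed of $n_0$ columns at a prescribed position, and $X_{k_1}=0$ otherwise. At higher levels, $X_k$ is the sum of the masses of the $2^d$ subcubes if this sum is at least $Z_k$, and zero otherwise. Distinct cubes of one level have independent masses.

Every cube with $X_k>0$ contains a $2k$-coherent aggregate of mass $X_k$. At level $k_1$, this follows from Lemma~\ref{lem:seed} and repeated use of Lemma~\ref{lem:time}. At each later level, we apply Lemma~\ref{lem:merge} once and Lemma~\ref{lem:time} twice.

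Let $\rho_k=\Pr(X_k>0)$ and $q_k=1-\rho_k$. The overlap ensures $\rho_{k_1}>0$. Consider just two of the subcubes. If $Z_k$ stays fixed, it suffices that one of them is occupied, and if it doubles, it suffices that both are. Therefore
\begin{equation}
\rho_{k+1}\ge\begin{cases}\rho_k(1+q_k),&Z_{k+1}=Z_k,\\[2pt]\rho_k^2,&Z_{k+1}=2Z_k.\end{cases}
\label{eq:rho}
\end{equation}

This is the rigorous counterpart of (\ref{eq:flow}). The nonnegative quantity $\kappa_k=\ln(1/\rho_k)/Z_k$ never increases. In a step without doubling, it drops by at least $\ln(1+q_k)/Z_k$. The doubling steps contribute at most $2/n_0$ to the sum (\ref{eq:Zsum}), which diverges. So there is a first level $k_2$ with $q_{k_2}<1/100$, and it obeys
\begin{equation}
I(ck_2)\le C\,(1+\kappa_{k_1}).
\label{eq:k2}
\end{equation}

\subsubsection{Long-range order}

Equation (\ref{eq:rho}) implies $q_{k+1}\le2q_k$. Since doublings are never consecutive, it also implies $q_{k+2}\le4q_k^2$. Hence $\sum_{k\ge k_2}q_k<1/2$.

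A cube discards a mass of less than $Z_{k+1}$, and only when $X_{k+1}=0$. Thus
\[
\av{X_{k+1}}\ge2^d\av{X_k}-Z_{k+1}q_{k+1}.
\]
The sequence $2^{-dk}Z_k$ is nonincreasing, and $\av{X_{k_2}}\ge Z_{k_2}(1-q_{k_2})$. It follows that
\begin{equation}
2^{-dk}\av{X_k}\ge\tfrac12\,2^{-dk_2}\quad\text{for all }k\ge k_2 .
\label{eq:dens}
\end{equation}

Finally, let $\Sigma=\sum_{i\in B_k}\sigma_i^z$. By time-translation invariance and convexity, $\langle\Sigma^2\rangle$ is at least the mean square of the time average of $\Sigma$ over a $2k$-block. The mean square of the time integral equals the expected sum of the squared cluster lengths. With probability at least $1/2$, the giant has length at least $0.9\cdot2\ell_{2k}X_k\mu$. Hence
\[
\langle\Sigma^2\rangle\ge\tfrac12\,(0.9\,\mu X_k/T)^2 .
\]
Averaging over the disorder and using (\ref{eq:dens}) gives
\begin{equation}
m\ge c\,2^{-dk_2}>0 .
\label{eq:mlow}
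\end{equation}
This proves Theorem~\ref{th:ferro}.

\section{Phase diagram and observables}
\label{sec:obs}

\subsection{Phase diagram}

The dichotomy is simplest for binary disorder. Let all interactions equal $J$. Let each field be $h_-<J$ with probability $p$, and $h_+\ge h_*$ otherwise. By (i), $m$ increases with $p$, so the ordered phase begins at a threshold $p_c$. For every regular bath and in every dimension, Theorems~\ref{th:para} and \ref{th:ferro} give
\begin{equation}
p_c>0\quad\Longleftrightarrow\quad I<\infty .
\end{equation}
When $I<\infty$, the region $0<p<p_c$ is a Griffiths paramagnet: it has $m=0$ but contains arbitrarily large regions with $h<J$.

Freezing follows a different rule. If $\alpha$ is bounded away from zero at low frequencies, Lemmas~\ref{lem:seed} and \ref{lem:time} show that a long seed is coherent at all scales. Its time-averaged moment does not decay, so it is frozen.

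If instead $\alpha(\omega)\to0$, then $W(\ell)=o(\ln\ell)$. For any fixed $n$, the condition of Lemma~\ref{lem:drop} then holds at large $\ell$. Every finite set of spins thus has a finite susceptibility, whether it is isolated or embedded in a medium without defects. Its autocorrelation function is integrable, and it does not freeze.

Baths with $\alpha(\omega)\to0$ and $I=\infty$ consequently form a third class. They have $p_c=0$ but no frozen finite clusters.

\subsection{Magnetization}

Let $Y(t)=\inf\{y:I(y)\ge t\}$ be the inverse of $I(y)$.

\begin{theorem}\label{th:tail}
Consider binary disorder and a regular bath with $I=\infty$ for which $a$ is eventually nonincreasing. There are constants $c$ and $C$, independent of $p$, such that for small $p$
\[
c\,Y\big(c\ln\tfrac1p\big)\le\ln\frac1m\le C\,Y\big(C\ln\tfrac1p\big).
\]
\end{theorem}

\begin{proof}
The numbers $T$, $\mu$, $n_0$, and $k_1$ do not depend on $p$. We have $\rho_{k_1}=p^{n_0T}$, so $\kappa_{k_1}=T\ln(1/p)$. Then (\ref{eq:k2}) gives $k_2\le CY(C\ln\frac1p)$, and (\ref{eq:mlow}) yields the right inequality.

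For the left inequality, take the largest $k$ with $C_2(1+S_k)\le\ln(1/p)$. By (\ref{eq:Sk}), this $k$ is at least $cY(c\ln\frac1p)$. Equation (\ref{eq:avg}) gives $m^2\le C2^{-k}$.
\end{proof}

Table~\ref{tab} lists the consequences. For an Ohmic bath, $m$ lies between two powers of $p$. This is consistent with the prediction $m\sim w^{1/\alpha}$ of Ref.~\cite{hv12}, in which $w$ plays the role of $p$. In the third class, $m$ is positive but vanishes faster than any power of $p$.

\begin{table}[t]
\caption{Behavior of the binary model at small $p$. The notation $f\asymp g$ means $cg\le f\le Cg$, and $y=\ln\ln(1/\omega)$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcl}
$\alpha(\omega)$ as $\omega\to0$ & Freezing & Magnetization\\
\hline
$\omega^{s-1}$, $s<1$ & yes & $m>0$\\
constant & yes & $\ln\frac1m\asymp\ln\frac1p$\\
$y^{-b}$, $0<b<1$ & no & $\ln\frac1m\asymp(\ln\frac1p)^{1/(1-b)}$\\
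$y^{-1}$ & no & $\ln\ln\frac1m\asymp\ln\frac1p$\\
$y^{-b}$, $b>1$ & no & $m=0$\\
$[\ln(1/\omega)]^{-b}$, $b>0$ & no & $m=0$\\
$\omega^{s-1}$, $s>1$ & no & $m=0$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Discussion}
\label{sec:disc}

\subsection{Range of validity}

Theorem~\ref{th:para} needs no regularity of the bath. Theorem~\ref{th:ferro} extends by monotonicity to any bath that dominates a regular one with $I=\infty$. We have not decided the remaining irregular cases with $I=\infty$. Neither theorem requires broad distributions of $\ln J$ or $\ln h$.

The overlap of the bare distributions is a sufficient condition for order. We do not locate the exact end of the ordered tail as a function of the fields. We also do not prove that $m$ is smooth throughout the ordered phase, or identify the universality class of the transition when $I<\infty$. In this paper, smearing refers to the replacement of the Griffiths paramagnet by an ordered tail.

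\subsection{Classification of rare-region effects}

The classification of Ref.~\cite{class} asks whether a single rare region can order by itself. Our third class shows that a negative answer does not guarantee a Griffiths paramagnet. Any bound on the size of a group of defects implies a bound on its tunneling time. The system nevertheless orders, because each slow group can find partners within its interaction range often enough to postpone tunneling again.

Divergence of the adiabatic renormalization, $W(\infty)=\infty$, is not the right criterion either. The baths $\alpha=[\ln(1/\omega)]^{-b}$ with $0<b\le1$ have $W(\infty)=\infty$, and yet they leave a paramagnetic phase.

\subsection{Experiments}

A double logarithm varies too slowly for the borderline itself to be resolved in a measurement. The criterion is better read as a statement about the stability of the two scenarios. Order in the tail requires far less damping than an Ohmic bath provides asymptotically, whereas a suppression by any power of $\ln(1/\omega)$ restores a paramagnetic ground state at small $p$. In metals, the bath also mediates long-range spatial interactions. These change the range over which clusters merge and are outside the present model.

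\section{Conclusions}
\label{sec:concl}

We have proved that the integral (\ref{eq:crit}) decides whether the Griffiths paramagnet of the dissipative random transverse-field Ising model survives, for all regular baths and in all dimensions. The partial integrals of the same function control the magnetization when the paramagnet is destroyed. Sub-Ohmic and Ohmic baths lie on one side of the criterion and super-Ohmic baths on the other, as the strong-disorder renormalization group predicts. The borderline itself lies among baths that freeze no finite cluster. There, order arises from repeated mergers of rare regions.

\appendix

\section{Susceptibility of a droplet}
\label{app:A}

We prove Lemma~\ref{lem:drop}, working under $P$ in $(V\cup D)\times\R$.

\emph{Landings.} An \emph{exit} is a point of $D\times\R$ together with a bridge or bath edge that starts there. If the other end lies in $D\times\R$, that end is the only \emph{landing} of the exit. Otherwise, take the cluster of the other end in $V\times\R$. The landings are then the endpoints in $D\times\R$ of all further bridges attached to this cluster. The \emph{displacement} of a landing is its time minus that of the exit.

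Let $\nu(d\tau)$ be the mean number of landings with displacement in $d\tau$, per unit of exit time and summed over the lines of $D$. Bath edges contribute $2nK(\tau)d\tau$. Bridges inside $D$ contribute at most $n/4$ at $\tau=0$. Excursions through $V$ contribute at most
\[
(8d)^{-2}\sum_{u,v}P_{uv}(\tau)\,d\tau .
\]
Here $P_{uv}(\tau)$ is the probability that $(u,0)\leftrightarrow(v,\tau)$ in $V\times\R$. The sites $u$ and $v$ run over the outer endpoints of the at most $2dn$ bonds from $D$ to $V$. Each site occurs at most $2d$ times, so the hypothesis on $V$ and symmetry give
\[
\sum_{u,v}\chi^V_{uv}\le8d^2n,\qquad\sum_{u,v}\sum_z\chi^V_{uz}\chi^V_{zv}\le16d^2n .
\]
In particular, $\nu(\R)\le n(2\hat K+3/8)\le nh_*/2$.

For a self-avoiding path with displacement $\tau$, the quantity $\min(|\tau|,\ell)$ is at most the length it travels along lines plus the sum of $\min(|\tau_e|,\ell)$ over its bath edges, where $\tau_e$ is the length of the edge. Each point and each edge of the path is joined to the two ends by disjoint paths. The BK inequality therefore gives
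\[
\int\min(|\tau|,\ell)P_{uv}(\tau)\,d\tau\le[1+2W(\ell)]\sum_z\chi^V_{uz}\chi^V_{zv}.
\]
Hence $\int\min(|\tau|,\ell)\,\nu(d\tau)\le n[1+3W(\ell)]$, and
\begin{equation}
\int\Big[\min(|\tau|,\ell)+\frac{2}{h_-}\Big]\nu(d\tau)\le\Phi .
\label{eq:nu}
\end{equation}

\emph{Families.} We dominate the cluster of $(x,0)$ by a branching process. Each of its members, called a \emph{family}, has a central time $\tau_0$ and a founding segment of length $\xi$ that contains $\tau_0$. A family has its own Poisson process of exits on all of $D\times\R$. Each exit has its own independent copy of the configuration, from which its landings and their segments are read off.

A landing is \emph{short} if its displacement is at most $\ell$ in absolute value, and \emph{long} otherwise. The \emph{reach} of an exit is the sum, over its short landings, of the absolute displacement and the segment length. The \emph{radius} $\theta$ of the family is the smallest $\theta\ge\xi$ such that every exit at a distance $t\le\theta$ from $\tau_0$ has $t+\text{reach}\le\theta$. Each long landing of these exits founds a new family. The first family is founded by the segment of $(x,0)$.

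To verify the domination, explore the true cluster one exit at a time, in order of discovery. At each stage, the explored set is a union of segments, and all bridges and edges touching it are known. The rest of the configuration is still Poissonian. We may therefore generate the next step from the copy attached to the current exit, discarding whatever enters the explored set.

A new segment in $D\times\R$ is assigned to the family of the exit if the landing is short, and to the newly founded family if it is long. The exits on that segment are taken from the Poisson process of its family, again discarding those that lead into the explored set. No random variable is used twice, and discarding can only remove landings or shorten segments. By induction, every segment of the true cluster in $D\times\R$ lies within the time interval $[\tau_0-\theta,\tau_0+\theta]$ of its family. Denoting the expectation by $E$, we obtain
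\begin{equation}
\chi^{V\cup D}_{xx'}\le E\sum_{\text{families}}2\theta .
\label{eq:fam}
\end{equation}

\emph{Radius of a family.} Order the exits by their distance $t$ from $\tau_0$. They are the customers of an infinite-server queue \cite{takacs} whose service times are the reaches, and $\theta$ is the first time $t\ge\xi$ at which this queue is empty. A landing segment has mean length at most $2/h_-$, and exits arrive from both sides of $\tau_0$. By (\ref{eq:nu}), the arrival rate times the mean service time is thus at most $2\Phi$.

Let $f(t)$ be the probability that the queue is empty at time $t$. The number of customers present is Poissonian, so $f(t)\ge e^{-2\Phi}$. The queue starts afresh at $\theta$. For $t_1>\xi$, this gives
\[
\int_\xi^{t_1}f\,dt=E\int_0^{(t_1-\theta)_+}f\,dt .
\]
Subtracting both sides from $\int_0^{t_1}f\,dt$ yields
\[
e^{-2\Phi}E\min(\theta,t_1)\le\int_0^\xi f\,dt\le\xi .
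\]
Letting $t_1\to\infty$, we find $E\theta\le\xi e^{2\Phi}$.

\emph{Sum over families.} By (\ref{eq:nu}), long landings occur at a rate of at most $\Phi/\ell$. Since $\theta$ is a stopping time, Wald's identity bounds the expected total length of the founding segments of a family's offspring by
\[
2\,E\theta\;\frac{\Phi}{\ell}\,\frac{2}{h_-}\le\xi\,\frac{4\Phi e^{2\Phi}}{h_-\ell}\le\frac{\xi}{2}.
\]
The founding segments of all generations therefore have expected total length at most $4/h_-$. Equation (\ref{eq:fam}) now gives $\chi^{V\cup D}_{xx'}\le8e^{2\Phi}/h_-\le\ell$, as claimed.

\section{Coherence of a seed}
\label{app:B}

We prove Lemma~\ref{lem:seed}. By (i) and (ii), it suffices to treat the undamped clean chain with couplings $J_s>h_s$, using only color-0 bridges. We rely on three published results.

(a) The undamped chain has its critical point at $J=h$. For $J<h$, its two-point function decays exponentially in space and imaginary time. Its random-cluster model satisfies the Simon--Lieb inequality, and planar duality exchanges $J$ with $h$ and free with wired boundaries \cite{bjg}.

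(b) Suppose each site of $\Z^2$ is open with probability at least $1-\epsilon$, conditionally on all sites beyond a fixed distance. Then the open sites dominate independent site percolation with a density that tends to 1 as $\epsilon\to0$ \cite{lss}.

(c) In independent site percolation with density close enough to 1, a large $n\times n$ square contains a cluster of at least $0.99\,n^2$ sites, except with probability $e^{-cn}$ \cite{dp}.

Consider a rectangle made of two adjacent cells, with free boundaries one cell away from it on every side. If the rectangle is not crossed lengthwise, a dual path crosses it widthwise. One of $O(T^2)$ unit intervals on the dual lines is then connected to distance $T/3$ in the dual model, which is paramagnetic.

For each interval, the probability of this is at most a constant times the central magnetization of a box with plus boundaries and radius of order $T$. The Simon--Lieb inequality bounds that magnetization by a boundary integral of the two-point function. By (a), it is at most $CTe^{-cT}$. The crossing probability therefore tends to 1 as $T\to\infty$. The same applies to both crossings of a single cell.

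A crossing cluster almost surely occupies a positive length on the first line of the cell. After fixing a large $T$, we can thus choose $\mu$ so small that a cell has an anchor with probability as close to 1 as we wish.

Call a cell \emph{open} if it has an anchor and the two rectangles that it forms with its successors in space and in time are crossed lengthwise. By planarity, the anchors of adjacent open cells are connected. By (ii), the openness of cells satisfies the hypothesis of (b), with $\epsilon$ as small as desired. We fix $T$ and $\mu$ so that (c) applies to the dominated site percolation.

A $j$-block of a seed with $2\ell_j$ columns is a square array of $(2\ell_j)^2$ cells. We apply (b) and (c) to the cells at least two cells away from its boundary. For large $j$, one cluster then holds at least $95\%$ of all cells, except with probability $e^{-c\ell_j}\le\ell_j^{-3}$. Since $\delta_j\ge1/20$ for large $j$, the seed is $j$-coherent.

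\end{document}
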